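\documentclass[twoside,12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\ddr}{\mathrm{d}}
\DeclareMathOperator{\li}{li}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The optimal coupling of the Hawkins random sieve with Cram\'er's model of the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hawkins sieve is a random version of the sieve of Eratosthenes, in which each ``prime'' $p$ deletes every larger integer with probability $1/p$. Its output is a dependent sequence, whereas in Cram\'er's model the integers are declared prime independently. The two models are known to share several almost-sure properties, but these have been proved one at a time, and the distance between the models has not been determined. We determine it by martingale methods. Let $L$ be the random constant of Neudecker and Williams. We show that the Hawkins primes eventually lie between two sets which, given $L$, follow Cram\'er's model with intensity $1/\log(n/L)$, and each of which differs from them in only $\log\log x/\log 2+O(1)$ integers up to $x$. No coupling does better, apart from the bounded term. It follows that the two models have the same monotone tail properties. We also obtain a Brownian approximation of the prime counting function with remainder $O(\log x)$, and analogues of the Goldbach and Bateman-Horn conjectures with square-root error terms.
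\end{abstract}

\section{Introduction}

The random sieve of \citet{Haw(57)} is defined as follows. Start from the integers $2,3,4,\ldots$, set $P_1=2$, and delete each larger integer independently with probability $1/P_1$. Let $P_2$ be the least survivor exceeding $P_1$, delete each survivor exceeding $P_2$ independently with probability $1/P_2$, and so on. The elements of $\cH=\{P_1,P_2,\ldots\}$ are the Hawkins primes, and $\pi(x)$ denotes their number up to $x$. For $n\geq2$, let $\xi_n=\rI_{\{n\in\cH\}}$ and $\cF_n=\sigma(\xi_2,\ldots,\xi_n)$, with $\cF_1$ trivial. Then
\begin{equation}\label{seq}
\dP(\xi_n=1\,|\,\cF_{n-1})=\frac{1}{Y_n},
\qquad\text{where}\qquad
Y_n=\prod_{m=2}^{n-1}\Big(1-\frac1m\Big)^{-\xi_m}.
\end{equation}
The density of the primes is thus produced by the sieve, and is not put in by hand. See \citet{Lor(07a)} for an introduction to the subject.

In the model of \citet{Cra(36)}, each large integer $n$ is instead selected independently with probability $1/\log n$. We need a version with a scale parameter. Identify the subsets of $\{2,3,\ldots\}$ with the points of $\cX=\{0,1\}^{\{2,3,\ldots\}}$. For $\lambda>0$, let $Q_\lambda$ be the product measure on $\cX$ under which $n$ is selected with probability
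\begin{equation*}
p_n(\lambda)=\frac{1}{\max\{2,\log(n/\lambda)\}}.
\end{equation*}
Up to finitely many coordinates, $Q_1$ is Cram\'er's model. Given a positive random variable $\Lambda$, we call $\cC$ a \emph{Cram\'er set with parameter $\Lambda$} if its conditional distribution given $\Lambda$ is $Q_\Lambda$.

Much is known about the almost-sure behaviour of $\cH$. \citet{Wun(74)} and \citet{Hey(76)} proved the analogues $\pi(x)\sim x/\log x$ and $Y_n\sim\log n$ of the prime number theorem and of Mertens' theorem. \citet{Neu(74)} showed that
\begin{equation}\label{defL}
\lim_{n\rightarrow+\infty}n\exp(-Y_n)=L\qquad\text{a.s.},
\end{equation}
where $L$ is a positive and finite random variable. They also established the ``Riemann hypothesis'': with $\li(x)=\int_2^x\ddr u/\log u$, for every $\varepsilon>0$,
\begin{equation}\label{RH}
L\li(P_k/L)=k+O(k^{1/2+\varepsilon})\qquad\text{a.s.}
\end{equation}
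\citet{Hey(78)} reduced the error in \eqref{RH} to iterated logarithm size, by means of tail sums of martingale differences. \citet{Fos(78)} approximated it by a Brownian motion through Strassen's invariance principle; see also the account in \citet{Bau(17)}. Concerning local properties, \citet{Neu(75)} proved the analogue of Cram\'er's conjecture on large gaps. \citet{Bui(06)}, extending the twin prime theorem of \citet{Wun(74)}, showed that for distinct integers $d_1,\ldots,d_k\geq0$,
\begin{equation}\label{tuples}
\#\{n\leq x:\ n+d_1,\ldots,n+d_k\in\cH\}\sim\frac{x}{(\log x)^k}\qquad\text{a.s.}
\end{equation}
\citet{Riv(08)} obtained an error term for runs of consecutive integers, as well as an analogue of Dirichlet's theorem.

These counting results agree with those of Cram\'er's model but, as \citet{Bui(06)} point out for twin primes, they are harder to prove. This raises the question of whether the Hawkins sieve is essentially a Cram\'er model and, if not, how many integers must be changed to make it one. To our knowledge, this question has remained open. One may generate $\cH$ from independent uniform variables and compare the same variables with $p_n(L)$. However, this gives only a bound of order $x^{1/2+\varepsilon}$ on the number of discrepancies up to $x$. Moreover, $L$ is itself a function of the uniform variables, so conditioning on it destroys their independence.

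\subsection{Our contributions}

We answer the question up to a bounded number of integers. For $\cC\in\cX$, let $D_{\cC}(x)$ be the number of integers $n\leq x$ that belong to exactly one of $\cH$ and $\cC$. We construct two Cram\'er sets $\cC^-$ and $\cC^+$ with parameter $L$ such that, apart from finitely many integers,
\begin{equation}\label{sandwich}
\cC^-\subset\cH\subset\cC^+\qquad\text{a.s.},
\end{equation}
and such that
\begin{equation}\label{main}
D_{\cC^\pm}(x)=\frac{\log\log x}{\log 2}+O(1)\qquad\text{a.s.}
\end{equation}
Conversely, for every Cram\'er set $\cC$, with any parameter and any dependence on $\cH$, we prove that
\begin{equation}\label{lower}
\liminf_{x\rightarrow+\infty}\Big(D_{\cC}(x)-\frac{\log\log x}{\log 2}\Big)>-\infty\qquad\text{a.s.}
\end{equation}
Along the way, we show that $L$ has a density. By \eqref{sandwich}, a monotone tail property holds for $\cH$ exactly when it holds under $Q_L$. From \eqref{main}, we deduce a Brownian approximation of $\pi(x)-L\li(x/L)$ with remainder $O(\log x)$, a precision that Strassen's embedding does not reach. We also deduce an analogue of Goldbach's conjecture and an extension of \eqref{tuples} to polynomials, both with square-root error terms.

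Our starting point is the convergence of a martingale and the size of its tail sums, as in \citet{Neu(74)} and \citet{Hey(76),Hey(78)}. The idea of measuring dependence by the insertions and deletions needed to reach an independent process is taken from \citet{Arr(02)}, who applied it to the prime factors of a random integer. The likelihood ratio estimate below is in the spirit of \citet{Kak(48)} and \citet{Kab(77)}, and the last step of the coupling is due to \citet{Gol(79)}. The constant $\log 2$ arises from the same squaring of denominators as in Sylvester's series; see \citet{Erd(58)}.

\subsection{Organization of the paper}

Section \ref{sec1} contains the martingale estimates, followed by an absolute continuity theorem, the construction of the coupling and the proof of its optimality. Section \ref{sec2} gives the applications to the distribution of the Hawkins primes. Section \ref{sec3} lists some questions that remain open. Two appendices recall the derivation of \eqref{seq} and the exact coupling theorem that we use.

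\section{Coupling results for the set of Hawkins primes}\label{sec1}

We begin with the martingale on which this section rests. In almost-sure statements, the constants implied by $O$ may be random. Set $y_n=1/Y_n$ and $h_n=\sum_{k=1}^{n-2}1/k$. Since $Y_{n+1}=Y_n+Y_n\xi_n/(n-1)$, the variables $M_n=Y_n-h_n$ satisfy $M_2=1$ and
\begin{equation*}
M_{n+1}-M_n=\frac{Y_n\xi_n-1}{n-1}.
\end{equation*}
By \eqref{seq}, which is proved in Appendix A, $(M_n)$ is a martingale with respect to $(\cF_{n-1})$. Hence $\dE[Y_n]=1+h_n$ and
\begin{equation}\label{var}
\dE\big[(M_{n+1}-M_n)^2\big]=\frac{\dE[Y_n]-1}{(n-1)^2}=\frac{h_n}{(n-1)^2}.
\end{equation}
Let $X_n=Y_n-\log n$. As $X_n=M_n+\gamma+O(1/n)$, where $\gamma$ is Euler's constant and the error is deterministic, there is an absolute constant $C$ such that, for all $N\geq n\geq2$,
\begin{equation}\label{L2tail}
\dE\big[(X_N-X_n)^2\big]\leq\frac{C\log n}{n}.
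\end{equation}
By \eqref{var}, the series $\sum n^{1/3}(M_{n+1}-M_n)$ converges almost surely. Abel summation then shows that $(X_n)$ has a finite limit $X$, with
\begin{equation}\label{astail}
X_n=X+o(n^{-1/3})\qquad\text{a.s.}
\end{equation}
This recovers \eqref{defL}, with $X=-\log L$. Moreover, for any deterministic finite interval $J\subset\{2,3,\ldots\}$ and $z>0$, the Azuma-Hoeffding inequality gives
\begin{equation}\label{azuma}
\dP\Big(\Big|\sum_{n\in J}(\xi_n-y_n)\Big|>z\Big)\leq2\exp\Big(-\frac{z^2}{2|J|}\Big).
\end{equation}
From \eqref{astail}, \eqref{azuma} and the Borel-Cantelli lemma, we obtain
\begin{equation}\label{pnt}
\pi(x)=\sum_{2\leq n\leq x}p_n(L)+O(x^{2/3})\qquad\text{a.s.}
\end{equation}

Next, we introduce the windows in which $\cH$ will be modified. For $j\geq1$, let
\begin{equation*}
N_j=2^{2^j+6j},\qquad T_j=2^{-j}N_j,\qquad I_j=\{N_j,\ldots,N_j+T_j-1\},\qquad \rho_j=\frac{1}{\log N_j}.
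\end{equation*}
The windows $I_j$ are disjoint, and $\rho_j$ is of exact order $2^{-j}$. Further, let
\begin{equation}\label{defK}
w_j=\frac{T_j}{N_j^2},\qquad K_j=\frac{T_jw_{j+1}}{w_j}=N_j^2w_{j+1}=2^{5j-7},\qquad K_j'=\big\lfloor(1+2^{-j})^3K_j\big\rfloor+1.
\end{equation}
Then $K_j'\leq T_j$ and, because $w_{i+1}/w_i=2^{-2^i-7}$,
\begin{equation}\label{sumw}
\sum_{i>j}w_i\leq(1+2^{-j})w_{j+1}.
\end{equation}
Put $a_n=-\log(1-1/n)$, so that $\log Y_n=\sum_{m<n}\xi_ma_m$. We have
\begin{equation}\label{an}
\frac1n\leq a_n\leq\frac1{n-1}\qquad\text{and}\qquad\frac1{n^2}\leq a_n-a_{n+1}\leq\frac1{n^2-1}.
\end{equation}
In particular, the numbers $a_n$ with $n\in I_j$ lie in an interval of length $w_j$, and they are separated by at least $(1+2^{-j})^{-2}N_j^{-2}$.

A \emph{test interval of rank $j$} is a set of $K_j'$ or $T_j$ consecutive integers contained in $I_j$. There are at most $N_j$ of them. For an integer $\kappa\geq1$, let $G_\kappa$ be the set of sequences $\xi\in\cX$ such that
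\begin{equation}\label{good1}
|X_n|\leq\kappa\qquad\text{and}\qquad\sum_{m=2}^{n}(\xi_m+y_m)\leq\frac{\kappa n}{\log n}
\end{equation}
for all $n\geq2$, and such that
\begin{equation}\label{good2}
\Big|\#\{n\in J:\xi_n=c\}-|J|\rho_j^{\,c}\Big|\leq\kappa2^{-j}|J|\rho_j^{\,c}
\end{equation}
for all $j\geq1$, all $c\in\{0,1\}$ and all test intervals $J$ of rank $j$. We claim that
\begin{equation}\label{goodas}
\dP(\xi\in G_\kappa\text{ for some }\kappa)=1.
\end{equation}
Indeed, \eqref{good1} holds for some $\kappa$ by \eqref{astail} and \eqref{pnt}. By \eqref{astail}, we also have $y_n=\rho_j(1+O(2^{-j}))$ uniformly in $n\in I_j$. Apply \eqref{azuma} to every test interval of rank $j$, with $z=2(|J|\log N_j)^{1/2}$. The total probability of failure is at most $2/N_j$, which is summable, and
\begin{equation*}
\frac{z}{|J|\rho_j}\leq\frac{2(\log N_j)^{3/2}}{K_j^{1/2}}=O(2^{-j}).
\end{equation*}
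This gives \eqref{good2} for $c=1$ and some $\kappa$. The case $c=0$ follows since $\rho_j=O(2^{-j})$, which proves \eqref{goodas}.

\subsection{The absolute continuity}

The Hawkins primes obey the exact constraint $Y_n/\log n\rightarrow1$. For a Cram\'er set, the corresponding limit has a density, as we shall see in Section \ref{secopt}. We now show that changing one random integer in each window removes this obstruction.

Fix $b\in\{0,1\}$ and let $A_j=\{n\in I_j:\xi_n=b\}$. Given $\xi$, choose $q_j$ uniformly in $A_j$, independently for different $j$. No choice is made if $A_j$ is empty, which by \eqref{goodas} happens for only finitely many $j$. Let $\xi'$ be obtained from $\xi$ by replacing every $\xi_{q_j}$ with $1-b$. Thus $b=1$ deletes primes, while $b=0$ inserts them. For $t\in\dR$, write $Q^t=Q_{\exp(-t)}$, and define a measure on $\dR\times\cX$ by
\begin{equation*}
\mu(\ddr t,\ddr\omega)=\ddr t\,Q^t(\ddr\omega).
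\end{equation*}

\begin{thm}\label{T-AC}
For each $b\in\{0,1\}$, the distribution of $(X,\xi')$ is absolutely continuous with respect to $\mu$. In particular, $L$ has a probability density function.
\end{thm}

\begin{proof}
Fix $\kappa$, and let $j_0$ be the least integer such that $\kappa2^{-j_0}\leq1/2$ and $\log N_{j_0}\geq2\kappa+8$. Set $s=N_{j_0}$. Throughout the proof, $C$ and the implied constants are deterministic and depend only on $\kappa$. Let $E$ be one of the finitely many events of positive probability that prescribe $\xi_n$ and $\xi_n'$ for all $n<s$, and let $\Omega_0=E\cap\{\xi\in G_\kappa\}$. Note that $y_s$ is constant on $E$. We keep the letters $\mu$ and $Q^t$ for the measures obtained by discarding some coordinates of $\omega$. It is enough to prove that
\begin{equation}\label{goal}
\dP\big(\Omega_0\cap\{(X,(\xi_n')_{n\geq s})\in B\}\big)=0\qquad\text{whenever }\mu(B)=0.
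\end{equation}
Indeed, the events $\Omega_0$ form a countable family whose union has probability one. Moreover, since $0<p_n(\lambda)<1$, fixing the coordinates below $s$ in a $\mu$-null set yields a $\mu$-null section.

\medskip
\noindent\emph{Step 1. A finite-dimensional approximation.} Let $U$ be uniform on $[0,1]$ and independent of everything else. For $k>j_0$, write $N=N_k$ and define
\begin{equation*}
Z_k=Y_N\exp(w_kU)-\log N,\qquad \xi^{(k)}=(\xi_n')_{s\leq n<N}.
\end{equation*}
On $\Omega_0$, we have
\begin{equation}\label{Zk}
0\leq Z_k-X_N\leq\frac{3\log N}{N}\leq1,
\end{equation}
so that $|Z_k|\leq\kappa+1$ and $Z_k\rightarrow X$. For $|t|\leq\kappa+1$ and a binary word $\omega'=(\omega_n')_{s\leq n<N}$, put
\begin{equation*}
u_n=u_n(t,\omega')=\frac{1}{t+\log N}\exp\Big(\sum_{n<m<N}\omega_m'a_m\Big),\qquad s-1\leq n<N,
\end{equation*}
and
\begin{equation*}
R(t,\omega')=\prod_{n=s}^{N-1}u_n^{\omega_n'}\,|1-u_n|^{1-\omega_n'}.
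\end{equation*}
Steps 2 and 3 show that the distribution of $(Z_k,\xi^{(k)})$, restricted to $\Omega_0$, has a density $\psi_k$ with respect to the product of Lebesgue measure and counting measure, and that
\begin{equation}\label{density}
\psi_k(t,\omega')\leq CR(t,\omega').
\end{equation}

\medskip
\noindent\emph{Step 2. The contribution of one choice of the modified integers.} Fix $(t,\omega')$, and consider a tuple $q=(q_j)_{j_0\leq j<k}$ with $q_j\in I_j$ and $\omega'_{q_j}=1-b$. Let $\omega$ be obtained from $\omega'$ by putting the value $b$ at each $q_j$. Together with $E$, the word $\omega$ determines $y_s,\ldots,y_N$ and the sets $A_j$ for $j_0\leq j<k$. Define $v$ by $t+\log N=Y_Ne^v$. We call $q$ \emph{admissible} if $0\leq v\leq w_k$ and if the initial segment of $\xi$ prescribed by $E$, followed by $\omega$, extends to a sequence in $G_\kappa$. From \eqref{seq} and the change of variable from $v$ to $t$, the density $\psi_k(t,\omega')$ exists and is at most the sum over all admissible $q$ of
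\begin{equation*}
\Psi(q)=\frac{1}{w_k(t+\log N)}\prod_{n=s}^{N-1}y_n^{\omega_n}(1-y_n)^{1-\omega_n}\prod_{j=j_0}^{k-1}\frac1{|A_j|}.
\end{equation*}
Now $(t+\log N)^{-1}\leq y_N\leq\prod_{n=s}^{N-1}(1-1/n)^{\omega_n}$. In addition, $y_{n+1}$ equals $y_n(1-1/n)$ if $\omega_n=1$, and $y_n$ if $\omega_n=0$. The Jacobian can therefore be absorbed by shifting the index of $y$:
\begin{equation}\label{reversal}
\Psi(q)\leq\frac1{w_k}\prod_{n=s}^{N-1}y_{n+1}^{\omega_n}(1-y_{n+1})^{1-\omega_n}\prod_{j=j_0}^{k-1}\frac1{|A_j|}.
\end{equation}
We compare the first product with $R(t,\omega')$. Since $y_{n+1}=y_N\exp(\sum_{n<m<N}\omega_ma_m)$, we have, for $s-1\leq n<N$,
\begin{equation}\label{identity}
\log\frac{u_n}{y_{n+1}}=-v+(1-2b)\sum_{j_0\leq j<k,\ q_j>n}a_{q_j}.
\end{equation}
For $s\leq n<N$, let $j(n)\leq k$ be the least $j\geq j_0$ with $n<2N_j$. Only the indices $j\geq j(n)$ contribute to \eqref{identity}, whence
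\begin{equation}\label{close}
\Big|\log\frac{u_n}{y_{n+1}}\Big|\leq\frac{3}{N_{j(n)}}\leq\frac6n.
\end{equation}
By \eqref{good1} and the choice of $s$, we have $y_{n+1}\leq1/8$, and so $u_n\leq1/4$.

If $n$ is not one of the $q_j$, then $\omega_n=\omega_n'$ and \eqref{close} gives
\begin{equation*}
\frac{y_{n+1}^{\omega_n}(1-y_{n+1})^{1-\omega_n}}{u_n^{\omega_n'}(1-u_n)^{1-\omega_n'}}\leq\exp\Big(\frac{C(\omega_n+y_n)}{N_{j(n)}}\Big).
\end{equation*}
By \eqref{good1}, the exponents with $j(n)=j$ add up to at most $C/\log N_j$. This is summable in $j$, so the product of all these ratios is at most $C$.

If $n=q_j$, then $|Y_{n+1}-\log N_j|\leq\kappa+1$. Hence both $y_{n+1}$ and $u_n$ are of the form $\rho_j\exp(O(2^{-j}))$. Also, \eqref{good2} gives $|A_j|\geq(1-\kappa2^{-j})T_j\rho_j^{\,b}$. Consequently,
\begin{equation*}
\frac{1}{|A_j|}\cdot\frac{y_{n+1}^{b}(1-y_{n+1})^{1-b}}{u_n^{1-b}(1-u_n)^{b}}\leq\frac{1+C2^{-j}}{T_j\rho_j^{1-b}}.
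\end{equation*}
Inserting these bounds in \eqref{reversal}, we find that every admissible $q$ satisfies
\begin{equation}\label{oneterm}
\Psi(q)\leq\frac{CR(t,\omega')}{w_k}\prod_{j=j_0}^{k-1}\frac{1}{T_j\rho_j^{1-b}}.
\end{equation}

\medskip
\noindent\emph{Step 3. The number of admissible tuples.} We may assume that there is at least one. By \eqref{identity} with $n=s-1$, the sum $a_{q_{j_0}}+\cdots+a_{q_{k-1}}$ lies in an interval of length $w_k$ that does not depend on $q$. Suppose that $q_i$ has been chosen for all $i<j$. For $i>j$, the number $a_{q_i}$ lies in a fixed interval of length $w_i$. By \eqref{sumw}, $a_{q_j}$ is therefore confined to an interval of length
\begin{equation*}
w_{j+1}+\cdots+w_k\leq(1+2^{-j})w_{j+1}.
\end{equation*}
The separation noted after \eqref{an} then confines $q_j$ to a test interval of cardinality $K_j'$. On $I_j$, the word $\omega'$ differs at only one place from a word that satisfies \eqref{good2}. Since $\omega'_{q_j}=1-b$, the number of choices for $q_j$ is at most
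\begin{equation*}
(1+\kappa2^{-j})K_j'\rho_j^{1-b}+1\leq(1+C2^{-j})K_j\rho_j^{1-b}.
\end{equation*}
Combining this with \eqref{oneterm} and \eqref{defK}, we obtain
\begin{equation*}
\psi_k(t,\omega')\leq\frac{CR(t,\omega')}{w_k}\prod_{j=j_0}^{k-1}\frac{K_j}{T_j}=\frac{CR(t,\omega')}{w_{j_0}},
\end{equation*}
which proves \eqref{density}.

\medskip
\noindent\emph{Step 4. A martingale in reversed time.} Write $p_n=p_n(e^{-t})$, which equals $1/(t+\log n)$ for $n\geq s$ and $|t|\leq\kappa+1$. Define
\begin{equation*}
f_n=\Big(\frac{u_n}{p_n}\Big)^{\omega_n'}\Big(\frac{|1-u_n|}{1-p_n}\Big)^{1-\omega_n'},\qquad
\chi_n=\frac{(u_n-p_n)^2}{p_n(1-p_n)},\qquad S(t,\omega')=\sum_{n=s}^{N-1}\chi_n.
\end{equation*}
Then $R(t,\omega')=Q^t(\omega')\prod_{n=s}^{N-1}f_n$. For fixed $t$, the number $u_n$ depends only on the coordinates $\omega_m'$ with $m>n$. Under $Q^t$, the conditional expectation of $f_n^2$ given these coordinates is
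\begin{equation*}
\frac{u_n^2}{p_n}+\frac{(1-u_n)^2}{1-p_n}=1+\chi_n.
\end{equation*}
Thus, as $n$ decreases, $\prod_{m=n}^{N-1}f_m^2/(1+\chi_m)$ is a martingale with mean one. For every $z>0$, it follows that
\begin{equation}\label{second}
\int\Big(\prod_{n=s}^{N-1}f_n\Big)^2\rI_{\{S\leq z\}}\,\ddr Q^t\leq e^z.
\end{equation}
We next bound $S(Z_k,\xi^{(k)})$ on $\Omega_0$. On this event, the tuple that was actually chosen is admissible, with $v=w_kU$. Both $u_n$ and $p_n$ are then of exact order $1/\log n$, and \eqref{Zk} and \eqref{close} give
\begin{equation*}
\frac1{u_n}-\frac1{p_n}=X_{n+1}-X_N+O\Big(\frac{\log n}{n}\Big).
\end{equation*}
As $\chi_n\leq C(1/u_n-1/p_n)^2/(\log n)^3$, the tail estimate \eqref{L2tail} yields
\begin{equation}\label{meanS}
\dE\big[S(Z_k,\xi^{(k)})\rI_{\Omega_0}\big]\leq C\sum_{n\geq s}\frac{1}{n(\log n)^2}\leq C.
\end{equation}
Let $B_k$ be any Borel set of pairs $(t,\omega')$. On $\{S>z\}$, we use \eqref{meanS} and Markov's inequality. On $\{S\leq z\}$, we use \eqref{density}, \eqref{second} and the Cauchy-Schwarz inequality. This gives, uniformly in $k$,
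\begin{equation}\label{uniform}
\dP\big(\Omega_0\cap\{(Z_k,\xi^{(k)})\in B_k\}\big)\leq\frac Cz+Ce^{z/2}\mu(B_k)^{1/2}.
\end{equation}

\medskip
\noindent\emph{Step 5. Passage to the limit.} Let $\mu(B)=0$ and $\varepsilon>0$. Since $\mu$ is a Radon measure, there is an open set $B'\supset B$ with $\mu(B')\leq\varepsilon$. Let $B_k$ consist of the pairs $(t,\omega')$ all of whose infinite continuations belong to $B'$. It is open, because cylinders are compact, and $\mu(B_k)\leq\varepsilon$. On $\Omega_0$, if $(X,(\xi_n')_{n\geq s})\in B'$, then $(Z_k,\xi^{(k)})\in B_k$ for all large $k$. By Fatou's lemma and \eqref{uniform}, the probability in \eqref{goal} is at most $C/z+Ce^{z/2}\varepsilon^{1/2}$. Letting $\varepsilon\rightarrow0$ and then $z\rightarrow+\infty$ proves \eqref{goal}.

Finally, the first marginal of $\mu$ is Lebesgue measure. Hence $X$ has a density, and so does $L=e^{-X}$.
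\end{proof}

\subsection{The coupling}

Absolute continuity can be turned into equality in distribution at the cost of finitely many further changes.

\begin{thm}\label{T-COUPLING}
On an extension of the probability space of $\cH$, there are Cram\'er sets $\cC^-$ and $\cC^+$ with parameter $L$, and random integers $q_j^-,q_j^+\in I_j$, with the following property. Almost surely, $q_j^-\in\cH$ and $q_j^+\notin\cH$ for all large $j$, and the equalities
\begin{equation*}
\cC^-=\cH\setminus\{q_1^-,q_2^-,\ldots\}\qquad\text{and}\qquad\cC^+=\cH\cup\{q_1^+,q_2^+,\ldots\}
\end{equation*}
hold up to finitely many integers. In particular, \eqref{sandwich} and \eqref{main} hold.
\end{thm}

\begin{proof}
Fix $b$, let $\nu$ be the distribution of $(X,\xi')$, and let
\begin{equation*}
\bar\nu(\ddr t,\ddr\omega)=\dP(X\in\ddr t)\,Q^t(\ddr\omega).
\end{equation*}
By Theorem \ref{T-AC}, $\nu$ has a density with respect to $\mu$. Dividing it by the density of $X$, we obtain a density $g$ of $\nu$ with respect to $\bar\nu$, such that $\int g(t,\omega)\,Q^t(\ddr\omega)=1$ for almost every value $t$ of $X$. Let $\theta_n(t,\omega)=(t,(\omega_m)_{m\geq n})$. The total variation distance between the images of $\nu$ and $\bar\nu$ under $\theta_n$ is
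\begin{equation*}
\frac12\int\dE_{Q^t}\Big[\big|\dE_{Q^t}[g(t,\cdot)\,|\,\omega_m,\ m\geq n]-1\big|\Big]\,\dP(X\in\ddr t).
\end{equation*}
The integrand is at most $2$. It tends to zero by the reversed martingale convergence theorem and Kolmogorov's zero-one law, so the distance tends to zero.

By Theorem \ref{T-EXACT}, there is a coupling of $\nu$ and $\bar\nu$ under which the real coordinates are equal and the two sequences agree from some index on. Using independent randomness, draw the second member of this coupling from its conditional distribution given that the first is $(X,\xi')$. The result is a pair $(X,\cC)$ with distribution $\bar\nu$. Thus $\cC$ is a Cram\'er set with parameter $L$, and it differs from $\xi'$ at finitely many places.

We carry out this construction with $b=1$ to obtain $\cC^-$, and with $b=0$ to obtain $\cC^+$. In the finitely many cases where $A_j$ is empty, we set $q_j^\pm=N_j$. Finally,
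\begin{equation*}
2^j\log2\leq\log q_j^\pm\leq2^{j+3}\log2,
\end{equation*}
so the number of $j$ with $q_j^\pm\leq x$ is $\log\log x/\log2+O(1)$.
\end{proof}

\subsection{The optimality of the coupling}\label{secopt}

We close this section by showing that neither a different coupling nor a different parameter improves on \eqref{main}.

\begin{thm}\label{T-OPT}
Let $\cC$ be a Cram\'er set with an arbitrary parameter $\Lambda$, defined on the same probability space as $\cH$. Then \eqref{lower} holds. Moreover,
\begin{equation}\label{wrong}
\liminf_{x\rightarrow+\infty}\frac{(\log x)^2}{x}D_{\cC}(x)\geq|\log(L/\Lambda)|\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{proof}
Let $\eta_n=\rI_{\{n\in\cC\}}$. By Hoeffding's inequality, conditionally on $\Lambda$, the counting function of $\cC$ satisfies \eqref{pnt} with $\Lambda$ in place of $L$. Since
\begin{equation*}
\sum_{2\leq n\leq x}\big(p_n(L)-p_n(\Lambda)\big)=\big(\log(L/\Lambda)+o(1)\big)\frac{x}{(\log x)^2},
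\end{equation*}
we obtain \eqref{wrong}. It remains to prove \eqref{lower} on the event $\{\Lambda=L\}$.

We first study $\cC$ alone. Given $\Lambda=\lambda$, the series $\sum n^{1/3}(\eta_n-p_n(\lambda))a_n$ has independent centered terms with summable variances, so it converges. In addition,
\begin{equation*}
\sum_{m<n}p_m(\lambda)a_m=\log\log(n/\lambda)+c(\lambda)+O(1/n)
\end{equation*}
for some constant $c(\lambda)$. Abel summation gives
\begin{equation}\label{defV}
\sum_{m<n}\eta_ma_m=\log\log(n/\Lambda)+V+o(n^{-1/3})\qquad\text{a.s.},
\end{equation}
where $V=c(\Lambda)+\sum_m(\eta_m-p_m(\Lambda))a_m$. For real $u$,
\begin{equation*}
\big|\dE[e^{iuV}\,|\,\Lambda=\lambda]\big|\leq\exp\Big(-\sum_mp_m(\lambda)(1-p_m(\lambda))(1-\cos(ua_m))\Big).
\end{equation*}
If $|u|+1\leq m\leq2|u|$, then $1/2\leq|u|a_m\leq1$ by \eqref{an}. For large $|u|$, the right-hand side is therefore at most $\exp(-c'|u|/\log|u|)$, with $c'>0$. This is integrable at infinity. Hence $V$ has a conditional density given $\Lambda$, and thus a density.

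We now use the easy half of Khintchine's argument in metric Diophantine approximation. Let $\ell(m)=m(\log 2m)^2$. For $\delta>0$, consider the real numbers $x$ such that
\begin{equation*}
\Big|x-\sum_{m\in F}\varepsilon_ma_m\Big|<\delta\prod_{m\in F}\frac1{\ell(m)}
\end{equation*}
for some finite set $F\subset\{2,3,\ldots\}$, possibly empty, and some signs $\varepsilon_m$. They form a set of Lebesgue measure at most $2\delta\prod_{m\geq2}(1+2/\ell(m))$, and this product is finite. As $V$ has a density, there is almost surely a $\delta>0$ such that, for all finite $F$ and all signs,
\begin{equation}\label{dioph}
\Big|V-\sum_{m\in F}\varepsilon_ma_m\Big|\geq\delta\prod_{m\in F}\frac1{\ell(m)}.
\end{equation}

The rest of the argument is pathwise, on $\{\Lambda=L\}$. By \eqref{astail}, we have $\sum_{m<n}\xi_ma_m=\log\log(n/L)+o(n^{-1/3})$. Subtracting this from \eqref{defV}, we get
\begin{equation}\label{approxV}
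V-\sum_{m<n}(\eta_m-\xi_m)a_m=o(n^{-1/3}).
\end{equation}
Let $n_1<n_2<\cdots$ be the integers at which $\eta$ and $\xi$ differ. By \eqref{dioph} and \eqref{approxV}, there are infinitely many. Put
\begin{equation*}
r_j=V-\sum_{i\leq j}(\eta_{n_i}-\xi_{n_i})a_{n_i}\qquad\text{and}\qquad\sigma_j=\sum_{i\leq j}\log\ell(n_i).
\end{equation*}
The sequence $(\sigma_j)$ increases to infinity. For large $j$, \eqref{approxV} with $n=n_{j+5}$ gives $|r_{j+4}|\leq n_{j+5}^{-1/3}$. Since $a_n\leq2/n$, it follows from \eqref{dioph} that
\begin{equation*}
\delta e^{-\sigma_j}\leq|r_j|\leq\frac{8}{n_{j+1}}+n_{j+5}^{-1/3}.
\end{equation*}
Hence either $n_{j+1}\leq16e^{\sigma_j}/\delta$ or $n_{j+5}\leq8e^{3\sigma_j}/\delta^3$. For large $j$, the first inequality implies $\log\ell(n_{j+1})\leq\sigma_j+3\log\sigma_j$. The second implies $\log\ell(n_{j+i})\leq4\sigma_j$ for $1\leq i\leq5$. Therefore, for all large $j$,
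\begin{equation}\label{alternative}
\sigma_{j+1}\leq2\sigma_j+3\log\sigma_j\qquad\text{or}\qquad\sigma_{j+5}\leq21\sigma_j.
\end{equation}
For large $x$, the increasing function $\varphi(x)=x+3\log x+4$ satisfies
\begin{equation*}
\varphi(2x+3\log x)\leq2\varphi(x)\qquad\text{and}\qquad\varphi(21x)\leq2^5\varphi(x).
\end{equation*}
By \eqref{alternative}, the quantity $2^{-j}\varphi(\sigma_j)$ is non-increasing along an infinite sequence of indices whose gaps are $1$ or $5$. Since $(\sigma_j)$ is increasing, there is a finite $K$ such that $\log n_j\leq\sigma_j\leq K2^j$ for all $j$. Thus $D_{\cC}(x)\geq j$ as soon as $K2^j\leq\log x$, which is \eqref{lower}.
\end{proof}

\begin{remark}
The random parameter cannot be dispensed with. By Theorem \ref{T-AC}, $L\neq1$ almost surely. By \eqref{wrong}, every coupling with the classical model $Q_1$ therefore has at least a random positive multiple of $x/(\log x)^2$ discrepancies up to $x$, for all large $x$.
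\end{remark}

\section{Asymptotic results for the distribution of the Hawkins primes}\label{sec2}

Theorem \ref{T-COUPLING} reduces many questions about $\cH$ to questions about independent variables. Throughout this section, $\cC^\pm$ are the sets given by that theorem, and $\eta_n=\rI_{\{n\in\cC^-\}}$. Given $L=\lambda$, the $\eta_n$ are independent Bernoulli variables with parameters $p_n(\lambda)$.

\subsection{The transfer of monotone properties}

A \emph{tail property} is a Borel set $A\subset\cX$ that is invariant under the insertion and deletion of finitely many integers. It is \emph{monotone} if it is closed under taking supersets, or closed under taking subsets.

\begin{thm}\label{T-TRANSFER}
For every monotone tail property $A$,
\begin{equation*}
\rI_{\{\cH\in A\}}=Q_L(A)\qquad\text{a.s.}
\end{equation*}
In particular, if $Q_\lambda(A)=1$ for Lebesgue almost every $\lambda$, then $\cH\in A$ almost surely.
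\end{thm}

\begin{proof}
Passing to the complement if necessary, we may assume that $A$ is closed under taking supersets. By \eqref{sandwich},
\begin{equation*}
\rI_{\{\cC^-\in A\}}\leq\rI_{\{\cH\in A\}}\leq\rI_{\{\cC^+\in A\}}\qquad\text{a.s.}
\end{equation*}
By Kolmogorov's zero-one law, applied conditionally on $L$, both outer terms equal $Q_L(A)$ almost surely. The last assertion follows because $L$ has a density.
\end{proof}

\begin{remark}
Given any finite sets $J_1,J_2,\ldots$ with $\min J_k\rightarrow+\infty$, one example is the property of meeting all but finitely many $J_k$. Given any set $B$ of integers, another is that the number of representations of $n$ as a sum of two primes lying in $B$ tends to infinity. No regularity is required of these sets, and borderline cases are included.
\end{remark}

\subsection{The Brownian approximation}

We turn to the error in the prime number theorem. For $\lambda>0$, let
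\begin{equation*}
\tau_\lambda(x)=\sum_{2\leq n\leq x}p_n(\lambda)(1-p_n(\lambda)),
\end{equation*}
so that $\tau_\lambda(x)\sim x/\log x$.

\begin{thm}\label{T-BM}
On an extension of the probability space of $\cH$, there is a standard Brownian motion $W$, independent of $L$, such that
\begin{equation}\label{BM}
\pi(x)=L\li(x/L)+W(\tau_L(x))+O(\log x)\qquad\text{a.s.}
\end{equation}
\end{thm}

\begin{proof}
We use the following case of a theorem of \citet{Sak(84)}, in which $c>0$ is an absolute constant. Any $m$ independent centered variables bounded by $1$ can be coupled with independent centered Gaussian variables of the same variances so that $\dE[e^{c\Delta}]\leq1+\sqrt m$, where $\Delta$ is the largest absolute difference between corresponding partial sums.

Fix $\lambda$ and let $x_k=2^{2^k}$. Under $Q_\lambda$, apply this result to the variables $\omega_n-p_n(\lambda)$, independently on each block $x_k<n\leq x_{k+1}$. The error $\Delta_k$ in block $k$ exceeds $(2/c)\log x_{k+1}$ with probability at most $2/x_{k+1}$. Hence $\Delta_k=O(2^k)$ almost surely. Adding up the errors of the blocks, and embedding the Gaussian partial sums in a Brownian motion, we obtain a coupling $\Gamma_\lambda$ of $Q_\lambda$ with Wiener measure under which
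\begin{equation}\label{BMcramer}
\sum_{2\leq n\leq x}(\omega_n-p_n(\lambda))=W(\tau_\lambda(x))+O(\log x)\qquad\text{a.s.}
\end{equation}
The pairs $(\lambda,\Gamma)$ such that $\Gamma$ has these marginals and satisfies \eqref{BMcramer} form a Borel set, whose section at every $\lambda$ is nonempty. By the Jankov-von Neumann theorem \citep[Theorem 18.1]{Kec(95)}, such a set admits a universally measurable selection $\lambda\mapsto\Gamma_\lambda$.

Given $(L,\eta)$, draw $W$ from its conditional distribution under $\Gamma_L$ given $\omega=\eta$. The conditional distribution of $W$ given $L$ is then Wiener measure, so $W$ is independent of $L$. Finally, $\sum_{2\leq n\leq x}p_n(\lambda)=\lambda\li(x/\lambda)+O(1)$ for each $\lambda$, so \eqref{BM} follows from \eqref{BMcramer} and \eqref{main}.
\end{proof}

\begin{remark}
It follows at once from \eqref{BM} that
\begin{equation*}
\sqrt{\frac{\log x}{x}}\,\big(\pi(x)-L\li(x/L)\big)\underset{x\rightarrow+\infty}{\overset{\cL}{\longrightarrow}}\mathcal{N}(0,1)
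\end{equation*}
and that, for either choice of sign,
\begin{equation*}
\limsup_{x\rightarrow+\infty}\ \pm\sqrt{\frac{\log x}{2x\log\log x}}\,\big(\pi(x)-L\li(x/L)\big)=1\qquad\text{a.s.}
\end{equation*}
Fluctuations on this scale were already studied by \citet{Hey(78)} and \citet{Fos(78)}. What Theorem \ref{T-BM} adds is the logarithmic remainder, with a Brownian motion independent of $L$.
\end{remark}

\subsection{The Goldbach and Bateman-Horn problems}

Our last result treats sums of two primes, and prime values of polynomials as in \citet{Bat(62)}. The Hawkins sieve ignores congruences, so there is no parity condition and no singular series.

\begin{thm}\label{T-GOLD}
Let $r(n)$ be the number of ordered pairs of Hawkins primes with sum $n$. Then
\begin{equation}\label{gold}
\limsup_{n\rightarrow+\infty}\sqrt{\frac{\log n}{n}}\,\Big|r(n)-\sum_{m=2}^{n-2}p_m(L)p_{n-m}(L)\Big|\leq2\qquad\text{a.s.}
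\end{equation}
In particular, $r(n)\sim n/(\log n)^2$ almost surely.

Moreover, let $f_1,\ldots,f_k$ be distinct nonconstant polynomials with integer coefficients and positive leading coefficients. Choose $n_0$ so that, on $[n_0,+\infty)$, they are strictly increasing, at least $2$, and pairwise unequal at every point. Then, almost surely,
\begin{equation}\label{BH}
\#\{n_0\leq n\leq x:\ f_1(n),\ldots,f_k(n)\in\cH\}=\sum_{n_0\leq n\leq x}\prod_{i=1}^kp_{f_i(n)}(L)+O\bigg(\sqrt{\frac{x\log\log x}{(\log x)^k}}\bigg),
\end{equation}
and the main term is asymptotic to $x(\log x)^{-k}/\prod_{i=1}^k\deg f_i$.
\end{thm}

\begin{proof}
The asymptotic forms of the main terms follow from $p_n(L)\sim1/\log n$. Replacing $\cH$ with $\cC^-$ changes $r(n)$ by at most $2D_{\cC^-}(n)$. Each integer equals $f_i(n)$ for at most $k$ pairs $(i,n)$ with $n\geq n_0$, so the count in \eqref{BH} changes by at most $kD_{\cC^-}(\max_if_i(x))$. By \eqref{main}, both changes are negligible. We may therefore work with $\cC^-$, conditionally on $L=\lambda$.

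The number of representations of $n$ is $2\sum_{2\leq m<n/2}\eta_m\eta_{n-m}+O(1)$. The products $\eta_m\eta_{n-m}$ in this sum are independent indicators, whose variances add up to at most $(1+o(1))n/(2(\log n)^2)$. For $\varepsilon>0$, Bernstein's inequality shows that their sum deviates from its mean by more than $(1+\varepsilon)\sqrt{n/\log n}$ with probability at most $n^{-(1+\varepsilon)^2+o(1)}$. The Borel-Cantelli lemma gives \eqref{gold}.

For \eqref{BH}, let $\zeta_n=\prod_{i=1}^k\eta_{f_i(n)}$, whose mean is $\prod_{i=1}^kp_{f_i(n)}(\lambda)$. Join two distinct integers $n,n'\geq n_0$ if $f_i(n)=f_{i'}(n')$ for some $i,i'$. Every degree in this graph is less than $k^2$, so it has a proper colouring with $k^2$ colours. Within a colour class, the $\zeta_n$ depend on disjoint sets of coordinates and are thus independent. If their variances are summable, their centered series converges. Otherwise, Kolmogorov's law of the iterated logarithm for bounded summands applies. The sum of the variances up to $x$ is $O(x/(\log x)^k)$, so in both cases the centered sum has the order of the error term in \eqref{BH}. Summing over the colour classes completes the proof.
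\end{proof}

\section{Discussion}\label{sec3}

We have shown that the Hawkins primes become a Cram\'er set after $\log\log x/\log2+O(1)$ changes up to $x$, and that fewer changes do not suffice. Apart from finitely many, the changes may be taken to be all insertions or all deletions. The lower bound comes from a single constraint, namely that the constant in Mertens' theorem is exactly one for the sieve, while it is random under independence.

Several questions remain. Theorem \ref{T-TRANSFER} shows that every monotone tail event is determined by $L$, but we do not know whether $L$ generates the whole tail $\sigma$-algebra of $(\xi_n)$. Our proof gives no information on the regularity or the tails of the density of $L$. It would also be interesting to treat the generalized sieves of \citet{Lor(07b)}. The series in \eqref{meanS} only just converges, so the answer may depend on the deletion probabilities. Finally, our results concern two models that ignore congruences, and they have no implication for the true primes. The models of \citet{Gra(95)}, \citet{Ban(23)} and \citet{Ban(26)} do take congruences into account, and one may ask whether they can be compared in the same way with a sieve that generates its own density.

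\section*{Appendix A. Sequential description of the Hawkins sieve}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{thm}{0}

We recall why the sieve satisfies \eqref{seq}, which is the description used by \citet{Wun(74)}. For $2\leq m<n$, let $e_{m,n}$ be independent Bernoulli variables with parameters $1/m$. If $m$ turns out to be a Hawkins prime, we let it delete $n$ when $e_{m,n}=1$. Deleting an integer twice has no effect, so this realizes the sieve. Thus $\xi_n=1$ if and only if $e_{m,n}=0$ for every $m<n$ with $\xi_m=1$. By induction, $\xi_2,\ldots,\xi_{n-1}$ are functions of the variables $e_{m,n'}$ with $n'<n$. They are therefore independent of $(e_{m,n})_{m<n}$, and
\begin{equation*}
\dP(\xi_n=1\,|\,\cF_{n-1})=\prod_{m=2}^{n-1}\Big(1-\frac1m\Big)^{\xi_m}.
\end{equation*}

\section*{Appendix B. The exact coupling theorem}
\setcounter{section}{2}
\setcounter{thm}{0}

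The following is a form of the theorem of \citet{Gol(79)}; see also \citet[Chapter 4]{Tho(00)}. We include a proof of the version that we use. Recall that $\theta_n(t,\omega)=(t,(\omega_m)_{m\geq n})$, and write $\theta_n\nu$ for the image of a measure $\nu$.

\begin{thm}\label{T-EXACT}
Let $\nu$ and $\bar\nu$ be probability measures on $\dR\times\cX$ such that the total variation distance $d_n$ between $\theta_n\nu$ and $\theta_n\bar\nu$ tends to zero. Then there is a pair $(Z,\bar Z)$ with marginals $\nu$ and $\bar\nu$ such that, almost surely, $\theta_n(Z)=\theta_n(\bar Z)$ for some $n$.
\end{thm}

\begin{proof}
Set $\alpha_2=\nu$ and $\beta_2=\bar\nu$. Given finite measures $\alpha_n$ and $\beta_n$, let $\gamma_n$ be the minimum of $\theta_n\alpha_n$ and $\theta_n\beta_n$, and define
\begin{equation*}
\alpha_n'=\Big(\frac{\ddr\gamma_n}{\ddr\,\theta_n\alpha_n}\circ\theta_n\Big)\alpha_n\leq\alpha_n,\qquad
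\beta_n'=\Big(\frac{\ddr\gamma_n}{\ddr\,\theta_n\beta_n}\circ\theta_n\Big)\beta_n\leq\beta_n.
\end{equation*}
Both measures have image $\gamma_n$ under $\theta_n$. Let $\Gamma_n$ be their coupling in which the value of $\theta_n$ is shared, and the remaining coordinates are conditionally independent given this value. Put $\alpha_{n+1}=\alpha_n-\alpha_n'$ and $\beta_{n+1}=\beta_n-\beta_n'$.

For $m\leq n$, the map $\theta_n$ factors through $\theta_m$, so $\theta_n\alpha_m'=\theta_n\beta_m'$. Consequently,
\begin{equation*}
\theta_n\alpha_{n+1}-\theta_n\beta_{n+1}=\theta_n\nu-\theta_n\bar\nu.
\end{equation*}
The two measures on the left are mutually singular by construction, so each has total mass $d_n$. Since $d_n\rightarrow0$, we have $\sum_n\alpha_n'=\nu$ and $\sum_n\beta_n'=\bar\nu$. Hence $\sum_n\Gamma_n$ is the required coupling.
\end{proof}

\end{document}
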